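\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\fl{\mathfrak l}\def\m{\mathfrak m}
\def\s{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fb{\mathfrak b}
\def\fn{\mathfrak n}\def\M{\mathfrak M}\def\osp{\mathfrak{osp}}\def\spo{\mathfrak{spo}}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\OO{\mathbb O}\def\bj{\mathbf j}
\def\ev{{\bar0}}\def\od{{\bar1}}\def\sfr{\mathsf r}\def\hU{\widehat U}
\def\VA{\mathcal V}\def\Ann{\operatorname{Ann}}\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}\def\Cl{\operatorname{Cl}}

\begin{document}
\title[Finite-dimensional modules and centers]{Finite-dimensional highest weight modules and centers of finite $W$-superalgebras}
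\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a basic classical Lie superalgebra over $\C$ and $e\in\g_\ev$ an arbitrary nilpotent element. We give a necessary and sufficient condition for a simple highest weight module over the finite $W$-superalgebra $U(\g,e)$ to be finite-dimensional. For minimal $e$ with $\dim\g(-1)_\od$ odd, it yields an explicit list of all finite-dimensional simple modules, which completes and corrects a theorem of Zeng and Shu. We also prove, for all $\g$ and $e$, their conjecture that the center of $U(\g,e)$ is the center of $U(\g)$, and we show that every object of the category $\mathcal O$ for $U(\g,e)$ has finite length.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
In \cite{ZS}, Zeng and Shu constructed Verma modules for minimal finite $W$-superalgebras, stated a necessary condition for their simple quotients to be finite-dimensional, and introduced a category $\mathcal O$. They also conjectured a description of the center of every finite $W$-superalgebra. The aim of this paper is to find the exact condition for finite-dimensionality, to remove the minimality assumption, and to prove the conjecture.

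\subsection{}
For Lie algebras, Premet treated the minimal case in \cite{P2}. Brundan, Goodwin and Kleshchev \cite{BGK} developed highest weight theory in general and conjectured a finite-dimensionality criterion in terms of associated varieties, which Losev proved \cite{Lo2,Lo3}. The center of a finite $W$-algebra is described in the footnote to \cite[Question 5.1]{P2}.

For Lie superalgebras, Shu and Xiao \cite{SX} extended Losev's decomposition theorem and his maps between ideals \cite{Lo1}. Xiao \cite{X} showed that the finite-dimensional simple modules lying over a given primitive ideal form one orbit of a component group, and for $\g$ of type I he reduced their classification to $\g_\ev$. Cheng and Wang \cite{CW1} related category $\mathcal O$ to Whittaker modules for even Levi subalgebras. In type $A$, finite-dimensional simple modules are classified by highest weights in \cite{CW2,LP}, and Lu and Peng \cite[Theorem D]{LP} proved the conjecture on the center for $\mathfrak{gl}(M|N)$. The results below have no restriction on the type of $\g$, on $e$, or on the integrality or typicality of weights.

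\subsection{}\label{setup}
Let $\g$ be a basic classical Lie superalgebra, or $\mathfrak{gl}(M|N)$, with non-degenerate even invariant form $(\cdot,\cdot)$. Let $G$ be a connected reductive group with Lie algebra $\g_\ev$ that integrates the adjoint action on $\g$. Fix an $\mathfrak{sl}(2)$-triple $(e,h,f)$ in $\g_\ev$ and the $\ad h$-grading $\g=\bigoplus\g(i)$. Put
\[
\chi=(e,\cdot),\quad \OO=G\cdot\chi\subset\g_\ev^*,\quad \omega(x,y)=\chi([x,y]),\quad V=[f,\g],\quad \sfr=\dim\g(-1)_\od .
\]
Then $\g=V\oplus\g^e$, the radical of $\omega$ is $\g^e$, and $\dim V_\ev=\dim\OO$.

Let $T\subset G$ be any torus centralizing the triple, $\ft$ its Lie algebra, and $\fl$ its centralizer in $\g$. A generic cocharacter $\nu$ of $T$ gives $\g=\fu_-\oplus\fl\oplus\fu_+$. Choose a Cartan subalgebra $\h\supset\ft+\C h$ and a Borel subalgebra $\fb=\fb_\fl\oplus\fu_+$ containing $\h$, with Weyl vector $\rho$. Write $L(\lambda)$ and $L_\fl(\lambda)$ for the simple highest weight modules of $\g$ and $\fl$. Set $\kappa(t)=\frac12\operatorname{str}(\ad t|_{V\cap\fu_+})$ for $t\in\ft$.

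Let $\m$ be the sum of $\fn=\bigoplus_{i\le-2}\g(i)$ and a $T$-stable maximal isotropic subspace of $\g(-1)$. Let $\m'$ be the sum of $\fn$ and the orthogonal of that subspace in $\g(-1)$. With $Q_\chi=U(\g)\otimes_{U(\m)}\C_\chi$, the finite and the refined $W$-superalgebra are
\[
U(\g,e)=Q_\chi^{\ad\m},\qquad W=Q_\chi^{\ad\m'}.
\]
They coincide if $\sfr$ is even. If $\sfr$ is odd, then $U(\g,e)=W\otimes\Cl_1$, where $\Cl_1$ is the Clifford superalgebra on one generator. In that case, sending $M$ to a simple summand of $M\otimes\Cl_1$ matches the simple modules of the two algebras up to parity switch, and it preserves finite-dimensionality. So we state our results on modules for $W$.

Let $W_\fl$ be the refined $W$-superalgebra of $(\fl,e)$. For a $W$-module $M$ put
\[
P(M)=\Ann_{U(\g)}(Q_\chi\otimes_WM),
\]
and define $P(N)\subset U(\fl)$ for a $W_\fl$-module $N$ in the same way. For an ideal $I$ of $U(\g)$, let $\VA(I)\subset\g_\ev^*$ be the associated variety of $I\cap U(\g_\ev)$.

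\subsection{}
We now state the results.

\subsubsection{}\label{mu}
Let $\s_1,\dots,\s_k$ be the simple ideals of $\g_\ev$, and write $\OO=\OO_1\times\dots\times\OO_k$ accordingly. For each $i$ there is a Borel subalgebra $\fb^{(i)}$ with even part $\fb_\ev$ whose simple roots include a simple system of $\s_i$, or of a subalgebra $\osp(1|2n)$ with even part $\s_i$ (see \S\ref{adapted}). Let $\lambda^{(i)}$ be the restriction to $\h\cap\s_i$ of the $\fb^{(i)}$-highest weight of $L(\lambda)$; it is found by odd reflections. In the first case put $\mu_i(\lambda)=\lambda^{(i)}$. In the second case write $\lambda^{(i)}=\sum_j(a_j-n+j-\frac12)\delta_j$ in standard coordinates and put
\[
\mu_i(\lambda)=\lambda^{(i)}-\sum_{\operatorname{Re}a_j\le0}\delta_j .
\]

In \S\ref{cartan} we realize $W_\fl$ as a subquotient of $W$ and define an embedding $t\mapsto\Theta_t$ of $\ft$ into $W$. This attaches a Verma module $M_e(N)$ to each finite-dimensional simple $W_\fl$-module $N$.

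\begin{theorem}\label{A}
Let $e$ be arbitrary and let $N$ be a finite-dimensional simple $W_\fl$-module.
\begin{itemize}
\item[(1)] $M_e(N)$ has a unique simple quotient $L_e(N)$, which determines $N$. Every finite-dimensional simple $W$-module is of this form.
\item[(2)] There is $\lambda\in\h^*$ with $P(N)=\Ann L_\fl(\lambda)$. For every such $\lambda$ we have $P(L_e(N))=\Ann L(\lambda)$, and $\Theta_t$ acts on $N\subset L_e(N)$ by $\lambda(t)+\kappa(t)$.
\item[(3)] For $\lambda$ as in {\rm(2)}, the module $L_e(N)$ is finite-dimensional if and only if
\[
\VA\big(\Ann_{U(\s_i)}L_{\s_i}(\mu_i(\lambda))\big)=\overline{\OO}_i\qquad\text{for }i=1,\dots,k.
\]
\end{itemize}
\end{theorem}

The proof is in \S\ref{proofA}. The condition in (3) involves only simple Lie algebras, for which these varieties are computable; see \cite{BGWX} and its references. As in the Lie algebra case, the modules $N$ are the input of the theorem. We do not enumerate them for a general pair $(\fl,e)$.

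\subsubsection{}\label{minimal}
They are easy to enumerate when $e=e_\theta$ with $-\theta$ a minimal root and $\ft=\h^e$. Theorem \ref{A} then classifies the finite-dimensional simple modules for both parities of $\sfr$ (Corollary \ref{mincor}). We make the answer explicit for odd $\sfr$, the case of \cite[Theorem 0.1]{ZS}. Here $\g$ is $\spo(2n|2m+1)$ with $n\ge1$, $m\ge0$, or $G(3)$. We use the simple systems
\begin{align*}
&\varepsilon_1-\varepsilon_2,\ \dots,\ \varepsilon_m-\delta_1,\ \dots,\ \delta_{n-1}-\delta_n,\ \delta_n&&(\theta=2\delta_n),\\
&\beta,\ \alpha-\delta,\ \delta&&(\theta=2\delta),
\end{align*}
where $\alpha$ and $\beta$ are the short and long simple roots of $G_2$. We have $W_\fl=S(\h^e)\otimes\C[E]$ with $E$ odd (see \S\ref{minW}). For $\Lambda\in(\h^e)^*$ and $a\in\C$, let $L_e(\Lambda,a)=L_e(N)$, where $\Theta_t$ acts on $N$ by $\Lambda(t)$ and $E^2$ acts by $a^2/4$. Up to parity switch, these are all the modules $L_e(N)$, and the only coincidences are $L_e(\Lambda,a)=L_e(\Lambda,-a)$.

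\begin{theorem}\label{B}
Let $e$ be minimal and $\sfr$ odd. Up to parity switch, the finite-dimensional simple $W$-modules are exactly the following $L_e(\Lambda,a)$.
\begin{itemize}
\item[(1)] For $\g=\spo(2n|2m+1)$ and $\Lambda=\sum_{i\le m}p_i\varepsilon_i+\sum_{j<n}q_j\delta_j$, those satisfying all of:
\begin{itemize}
\item[(a)] if $m\ge1$, then $p_i-p_{i+1}\in\Z_+$ for $i<m$, and $2p_m\in\Z_+$;
\item[(b)] if $n\ge2$, then $q_1,\dots,q_{n-1},a\in\Z$ and $q_1\ge\dots\ge q_{n-1}\ge|a|$;
\item[(c)] if $m\ge1$ and $p_m\le n-1$, then $p_m\in\Z$, $a=0$, and $q_j=0$ for all $j>p_m$.
\end{itemize}
\item[(2)] For $\g=G(3)$, those for which $\Lambda$ is a dominant integral weight of $G_2$, and $a=0$ if $\langle\Lambda,\alpha^\vee\rangle=0$.
\end{itemize}
\end{theorem}

The proof is in \S\ref{proofB}. The modules attached to ``matchable pairs'' in \cite{ZS} have $\dim N=1$, which means $a=0$. Theorem \ref{B} decides which of them are finite-dimensional. It also shows that \cite[Theorem 0.1(3)]{ZS} needs correcting, because it omits the modules with $a\ne0$. For example, for $\spo(2|3)$ the module $L_e(\frac12\varepsilon_1,a)$ is finite-dimensional for every $a\in\C$, so the eigenvalue of the Casimir element need not be rational. For $n=1$ and for $G(3)$, the boundary case $a=0$ may be compared with the massless Ramond modules of \cite{KMP}.

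\subsubsection{}
The next theorem proves \cite[Conjecture 4.12]{ZS}.

\begin{theorem}\label{Cthm}
For all $\g$ and $e$, the map $z\mapsto z\cdot1_\chi$ is an isomorphism from $Z(U(\g))$ onto $Z(U(\g,e))=Z(W)$.
\end{theorem}

Now take $T$ maximal. As in \cite{BGK,ZS}, let $\mathcal O(e)$ be the category of finitely generated $W$-modules that are semisimple over $\Theta_\ft$, have finite-dimensional weight spaces, and have all their weights in finitely many sets $\mu-\Z_+\{\text{weights of }\fu_+\}$.

\begin{theorem}\label{D}
For all $\g$ and $e$, the following hold.
\begin{itemize}
\item[(1)] The simple objects of $\mathcal O(e)$ are the modules $L_e(N)$.
\item[(2)] Every object of $\mathcal O(e)$ has finite length.
\item[(3)] $\mathcal O(e)$ is the direct sum of its subcategories with fixed generalized central character. The central character of $L_e(N)$ is that of $L(\lambda)$, for $\lambda$ as in Theorem \ref{A}(2).
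\end{itemize}
\end{theorem}

These are proved in \S\ref{proofC} and \S\ref{proofD}. Theorem \ref{D} extends \cite[Theorem 0.3]{ZS}. Unlike the argument there, our proof of (2) does not count simple modules with a given central character, since an atypical character can have infinitely many.

\subsection{}
In \S\ref{S1} we set up Darboux coordinates in a completion of $U(\g)$. In \S\ref{S2} we collect what is needed on primitive ideals. Verma modules and their finite-dimensional quotients are treated in \S\ref{S3}, and the center and category $\mathcal O$ in \S\ref{S4}.

\subsection{}
The ground field is $\C$, and $\Z_+=\{0,1,2,\dots\}$. Subspaces, modules and ideals are $\Z_2$-graded. Commutators, centers, centralizers and tensor products are taken in the super sense. Ideals are two-sided unless stated otherwise, and primeness refers to graded ideals. In an ordered monomial, each odd letter occurs at most once.

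\section{Darboux coordinates for finite $W$-superalgebras}\label{S1}
The constructions of this section are due to Losev \cite{Lo1} and, in the super case, to Shu and Xiao \cite{SX}; see also \cite{X,CW1}. We include proofs because we need a $T$-equivariant version for both parities of $\sfr$. Everything here applies equally to $\fl$ and to $\g_\ev$.

\subsection{The completion}
Write $U=U(\g)$. Let $U_\hbar$ be generated by $\g$ and an even central element $\hbar$, subject to $xy-(-1)^{|x||y|}yx=\hbar^2[x,y]$. Grade it by $\deg\hbar=1$ and $\deg\g(i)=i+2$. The words ``degree'' and ``homogeneous'' will refer to this Kazhdan grading, which we also view as a $\C^*$-action. We have $U=U_\hbar/(\hbar-1)$.

Put $x'=x-\chi(x)$, which has the same degree as $x$. Let $\hU$ be the completion of $U_\hbar$ at the ideal generated by $\hbar$ and all $x'$, and let $\M$ be its maximal ideal. By the PBW theorem, $\hU$ consists of all formal series of ordered monomials in $\hbar$ and the $x'$, for $x$ in a basis of $\g$. The ideal $\M^k$ consists of the series whose monomials have length at least $k$. The bracket $\{x,y\}=\hbar^{-2}[x,y]$ is defined on $\hU$, and $\{\M^i,\M^j\}\subset\M^{i+j-2}$.

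\begin{lemma}\label{darboux}
There is an even $T\times\C^*$-equivariant linear map $\iota:\g\to\M$ such that
\[
\iota(x)\equiv x'\pmod{\M^2},\qquad \{\iota(v),\iota(x)\}=\omega(v,x)\qquad(v\in V,\ x\in\g).
\]
It can be chosen to agree on $V_\ev$ with such a map for $\g_\ev$.
\end{lemma}

\begin{proof}
Supersymmetrization identifies $\bigoplus_k\M^k/\M^{k+1}$ with $S(\g)[\hbar]$. On this space $\{v',\cdot\}$ induces the derivation $\partial_v$ with $\partial_vx=\omega(v,x)$. The cochain complex of the abelian Lie superalgebra $V$ with these coefficients is a polynomial de Rham complex with parameters, so it is exact in positive degrees. The same holds for $V_\ev$. Since $T\times\C^*$ is a torus, all choices below can be made equivariantly.

Start with $\iota(v)=v'$ on $V$. Suppose that $R(u,v)=\{\iota(u),\iota(v)\}-\omega(u,v)$ takes values in $\M^k$, where $k\ge1$. By the Jacobi identity, its class modulo $\M^{k+1}$ is a $2$-cocycle. So this class is $d\varphi$ for some $\varphi:V\to\M^{k+1}/\M^{k+2}$. Subtracting a lift of $\varphi$ from $\iota$ moves $R$ into $\M^{k+1}$. In the limit we obtain $\iota|_V$. For $x\in\g^e$, we correct $x'$ in the same way, using the $1$-cocycles $v\mapsto\{\iota(v),\iota(x)\}$.

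For the last assertion, start on $V_\ev$ with a solution for $\g_\ev$. At each step $R$ vanishes on $V_\ev\times V_\ev$, so $\varphi|_{V_\ev}$ is a cocycle and equals $d\psi|_{V_\ev}$ for some $\psi$. Replacing $\varphi$ by $\varphi-d\psi$ leaves $\iota|_{V_\ev}$ unchanged.
\end{proof}

Fix such an $\iota$. The ordered monomials in $\hbar$ and the $\iota(x)$ again form a topological basis of $\hU$, for any ordered basis of $\g$. Let $y_1,y_2,\dots$ be the image of an ordered basis of $V$ consisting of homogeneous $T$-weight vectors. Bracketing with the dual basis acts on ordered monomials by the partial derivatives $\partial_i=\partial/\partial y_i$. Hence the centralizer $\widehat B$ of $\iota(V)$ consists of the series in $\hbar$ and $\iota(\g^e)$, and every $x\in\hU$ has a unique expansion
\begin{equation}\label{expand}
x=\sum_\bj y^\bj\,\hat c_\bj(x),\qquad \hat c_\bj(x)\in\widehat B .
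\end{equation}
Let $B=\bigoplus_dB_d$ be the span of the homogeneous elements of $\widehat B$. Since $\hbar$ and $\iota(\g^e)$ have positive degrees, the ordered monomials in them form a basis of $B$, and $B_d\cap\M^{d+1}=0$.

\subsection{Comparison with $U(\g,e)$}

\begin{prop}\label{ident}
The map $b\mapsto b\cdot1_\chi$ induces a $T$-equivariant isomorphism $B/(\hbar-1)\cong W$. If the basis of $V$ contains a basis of $\m$, the vectors $y^\bj\cdot1_\chi$ with no letter from $\m$ form a basis of $Q_\chi$ as a right $W$-module. If $\sfr$ is odd, then $U(\g,e)=W\otimes\Cl_1$.
\end{prop}

\begin{proof}
In either coordinate system, $x'$ or $\iota(x)$, place the letters from $\fn$ last. All other letters have positive degree. So the closed left ideal generated by the letters from $\fn$ contains every homogeneous element of $\M$ of degree at most $0$, and every element of $\M^2$ of degree $1$. This ideal is therefore the same for both systems, and it contains $\iota(v)-v$ for $v\in\g(-1)$. Consequently the $x'$ with $x\in\m$ generate the same closed left ideal $K$ as $\iota(\m)$.

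In the first coordinates, the span of the homogeneous elements of $\hU/K$ is the Rees module of $Q_\chi$. In the second, it is $\bigoplus y^\bj B$, summed over the monomials with no letter from $\m$. An element is $\ad\m$-invariant exactly when it is killed by $K$, that is, by $\iota(\m)$. The elements of $\iota(\m)$ act by $\hbar^2$ times partial derivatives, and the orthogonal of $\m$ in $V$ is $\m'$. So the invariants are $B$ if $\sfr$ is even. If $\m'=\m\oplus\C v$, they are $B\oplus\iota(v)B$. In that case $\omega(v,v)\ne0$ and $\iota(v)\cdot1_\chi=v\cdot1_\chi$, so the $\ad v$-invariant part is $B$. All products are induced from $\hU$. Now set $\hbar=1$.
\end{proof}

\begin{lemma}\label{even}
The algebra $W_0=U(\g_\ev,e)$ embeds $T$-equivariantly into $\widetilde W=\Cl(V_\od)\otimes W$, and $\widetilde W$ is a finitely generated left $W_0$-module.
\end{lemma}

\begin{proof}
Let $\widetilde B$ be the span of the homogeneous elements commuting with $\iota(V_\ev)$. Its grading is bounded below, and $\widetilde B/(\hbar-1)=\widetilde W$. It contains the algebra $B(\g_\ev)$ constructed for $\g_\ev$. We have $\widetilde B/(\hbar)=S(V_\od\oplus\g^e)$. Modulo odd elements, the generator of $B(\g_\ev)$ attached to $x\in\g^e_\ev$ equals $x$ plus terms of length at least two. These elements generate the positively graded algebra $S(\g_\ev^e)$. The ideal generated by the odd elements is nilpotent, so the finitely many monomials in odd letters generate $\widetilde B/(\hbar)$ over $B(\g_\ev)$. By induction on the degree they generate $\widetilde B$.
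\end{proof}

\subsection{Ideals}
For $u\in U$, apply $\hat c_\bj$ to a homogeneous lift of $u$ in $U_\hbar$ and set $\hbar=1$. This defines linear maps $c_\bj:U\to W$, and $c_0$ is $T$-equivariant. For an ideal $I\subset U$, let $\widehat I$ be the closed span of the homogeneous lifts of its elements. Let $I_\dagger\subset W$ be the image of $\widehat I\cap B$. It is an ideal, and $I_\dagger I'_\dagger\subset(II')_\dagger$.

\begin{lemma}\label{ideals}
Let $I$ be an ideal of $U$.
\begin{itemize}
\item[(1)] For any choice of the ordered basis $y_i$, we have $I_\dagger=c_0(I)\supset c_\bj(I)$ for all $\bj$.
\item[(2)] For a $W$-module $M$, we have $I\subset P(M)$ if and only if $I_\dagger M=0$.
\item[(3)] If $\chi\notin\VA(I)$, then $I_\dagger=W$. If $\dim\VA(I)\le\dim\OO$, then $\dim W/I_\dagger<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The ideal $\widehat I$ is stable under $\{x,\cdot\}$ for $x\in U_\hbar$, hence by continuity under all $\partial_i$. Applying the operators $\sum_k(-1)^ky_i^k\partial_i^k/k!$ for $i=1,2,\dots$ in turn sends $x$ to $\hat c_0(x)$. Also $\hat c_\bj(x)$ is a multiple of $\hat c_0(\partial^\bj x)$. Hence $\hat c_\bj(\widehat I)\subset\widehat I$, and $c_\bj(I)\subset I_\dagger$. Conversely, an element $b\in\widehat I\cap B_d$ is congruent modulo $\M^{d+1}$ to a degree $d$ lift $x$ of an element of $I$. Then $b-\hat c_0(x)\in B_d\cap\M^{d+1}=0$.

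(2) Place the letters from $\m$ last among the $y_i$. Then $u\cdot1_\chi=\sum(y^\bj\cdot1_\chi)c_\bj(u)$, summed over the basis in Proposition \ref{ident}. Since $1_\chi\otimes M$ generates $Q_\chi\otimes_WM$, the claim follows from (1).

(3) The ideal $I\cap U(\g_\ev)$ is $\ad h$-stable, so the image of $\widehat I$ in $\hU/(\hbar)$ contains its PBW symbol ideal $\gr(I\cap U(\g_\ev))$. If $\chi\notin\VA(I)$, then $\widehat I$ contains a unit. In general, put $R=\widehat B/(\widehat I\cap\widehat B+\hbar\widehat B)$. By the proof of (1), $\hU/(\widehat I+\hbar\hU)$ is the ring of power series in the $y_i$ over $R$. Modulo odd elements, its Krull dimension is at most $\dim\VA(I)$. There are $\dim\OO$ even variables $y_i$. So if $\dim\VA(I)\le\dim\OO$, then $R$ is finite-dimensional. Thus $B_d\subset\widehat I\cap B+\hbar B_{d-1}$ for large $d$, and $W/I_\dagger$ is finite-dimensional.
\end{proof}

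\begin{lemma}\label{fd}
Let $M$ be a finite-dimensional simple $W$-module. Then $P(M)$ is prime and contains an ideal of finite codimension in $Z(U(\g_\ev))$. Moreover $\chi\in\VA(P(M))$ and $\dim\VA(P(M))\le\dim\OO$.
\end{lemma}

\begin{proof}
If $II'\subset P(M)$, then $I_\dagger I'_\dagger M=0$, so one of the two factors kills $M$. Lemma \ref{ideals}(2) gives primeness, and together with Lemma \ref{ideals}(3) it gives $\chi\in\VA(P(M))$.

The homogeneous lifts of $Z(U(\g_\ev))$ commute with $\iota(V_\ev)$, so $Z(U(\g_\ev))$ acts on $Q_\chi\otimes_WM$ through $\widetilde W$. The ideal $\Cl(V_\od)\otimes\Ann M$ has finite codimension and acts by zero.

Finally, $Q_\chi\otimes_WM$ is finitely generated over $U(\g_\ev)$. By Proposition \ref{ident}, its Gelfand--Kirillov dimension is at most $\dim V_\ev/\m_\ev=\frac12\dim\OO$. The Gabber--Joseph inequality \cite[Theorem 9.11]{KL} states that $\operatorname{GKdim}(U(\g_\ev)/\Ann X)\le2\operatorname{GKdim}X$ for finitely generated $X$. This gives the last claim.
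\end{proof}

\section{Primitive ideals and their associated varieties}\label{S2}

\subsection{}
We need Musson's version \cite{Mu} of Duflo's theorem for the Levi subalgebra $\fl$, so we include an argument.

\begin{lemma}\label{duflo}
Let $J$ be a prime ideal of $U(\fl)$ containing an ideal of finite codimension in $Z(U(\fl_\ev))$. Then $J=\Ann L_\fl(\lambda)$ for some $\lambda\in\h^*$.
\end{lemma}

\begin{proof}
The $(U(\fl),U(\fl_\ev))$-bimodule $U(\fl)/J$ has a finite filtration whose subquotients are killed on the right by maximal ideals of $Z(U(\fl_\ev))$. Since $J$ is prime, one subquotient $X$ has left annihilator $J$. It is a Harish-Chandra bimodule over $\fl_\ev$. Let $\Delta$ be a Verma module for $\fl_\ev$ with dominant highest weight whose central character is the right central character of $X$. The functor $-\otimes_{U(\fl_\ev)}\Delta$ is faithful on Harish-Chandra bimodules with this right central character \cite[Theorem 5.9]{BG}. So $X\to\operatorname{Hom}_\C(\Delta,X\otimes_{U(\fl_\ev)}\Delta)$ is injective, and the $\fl$-module $X\otimes_{U(\fl_\ev)}\Delta$ has annihilator $J$. This module lies in category $\mathcal O$ and has finite length. By primeness, one of its composition factors has annihilator $J$.
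\end{proof}

\subsection{}\label{adapted}
We construct the Borel subalgebras of \S\ref{mu}. Choose a generic real $\fb_\ev$-dominant element of $\h$ centralizing $\s_i$. Its centralizer in $\g$ is $\h+\tilde\s_i$. By the list of root systems, $\tilde\s_i=\s_i$ with two exceptions: $\tilde\s_i=\osp(1|2n)$ for $\mathfrak{sp}(2n)\subset\osp(2m+1|2n)$, and $\tilde\s_i=\osp(1|2)$ for $\mathfrak{sl}(2)\subset G(3)$. A small generic dominant perturbation of this element defines $\fb^{(i)}$.

Jiang \cite{Ji} computes Gelfand--Kirillov dimensions and associated varieties of simple highest weight modules by such changes of Borel subalgebra, with a separate formula for $\osp(1|2n)$. Proposition \ref{variety} is the form of this reduction that we need, and we prove it directly. The choice of weight in the next lemma is modelled on the ``mates'' of \cite{Go}.

\begin{lemma}\label{osp}
Label highest weight modules of $\osp(1|2n)$ and $\mathfrak{sp}(2n)$ by their highest weights shifted by the respective Weyl vectors, and mark the $\mathfrak{sp}(2n)$-modules by a subscript $0$. Given $a\in\C^n$, put $b_j=a_j+\frac12$ if $\operatorname{Re}a_j>0$, and $b_j=a_j-\frac12$ otherwise. Then $L_0[b]$ embeds into $L[a]$.
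\end{lemma}

\begin{proof}
Let $\mathcal F$ be induction from $\mathfrak{sp}(2n)$, followed by projection to the generalized central character of $L[a]$. This functor is exact. For both algebras, central characters correspond to orbits of signed permutations.

Let $b'$ be a signed permutation of $b$. The module induced from the Verma module $M_0[b']$ has a flag with factors $M[b'+(\pm\frac12,\dots,\pm\frac12)]$. We have $|\operatorname{Re}b'_j|\ge\frac12$ and $\sum|\operatorname{Re}b'_j|=\sum|\operatorname{Re}a_j|+\frac n2$. So exactly one factor survives the projection:
\[
\mathcal FM_0[b']=M[a(b')],\qquad a(b')_j=b'_j-\tfrac12\operatorname{sgn}\operatorname{Re}b'_j .
\]
In particular $\mathcal FL_0[b]$ is a quotient of $M[a]$.

The character of $L_0[b]$ is that of $M_0[b]$ plus a combination of those of $M_0[b']$ with $b'<b$. If $a(b')=a$, then $b'-b$ is a sum of some of the $\delta_j$, so $b'<b$ fails. Hence $M[a]$ has coefficient $1$ in the character of $\mathcal FL_0[b]$, and this module is nonzero. It therefore maps onto $L[a]$. Frobenius reciprocity finishes the proof.
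\end{proof}

\begin{prop}\label{variety}
For every $\lambda\in\h^*$,
\[
\VA(\Ann L(\lambda))=\prod_i\VA\big(\Ann L_{\s_i}(\mu_i(\lambda))\big).
\]
This variety is irreducible. Its $i$-th factor is $\{0\}$ if and only if $\s_i$ acts locally finitely on $L(\lambda)$.
\end{prop}

\begin{proof}
Over a reductive Lie algebra, tensoring with a finite-dimensional module does not enlarge the variety of the annihilator \cite[Kapitel 10]{Ja}. The $\g_\ev$-module $L(\lambda)$ has finite length. Take a simple submodule $X$; it is a character of the center times an outer tensor product of simple highest weight $\s_i$-modules $X_i$. Since $L(\lambda)$ is a quotient of $\bigwedge(\g_\od)\otimes X$, we get $\VA(\Ann L(\lambda))=\prod_i\VA(\Ann X_i)$.

Let $Y,Y'$ be nonzero finitely generated $\s_i$-submodules of $L(\lambda)$. By simplicity, $Y'\subset U_dY$ for some term $U_d$ of the PBW filtration of $U$. So $Y'$ is a subquotient of $U_d\otimes Y$. By symmetry, $\VA(\Ann Y)=\VA(\Ann Y')$.

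Since $\h+\tilde\s_i$ is a standard Levi subalgebra for $\fb^{(i)}$, the $\fb^{(i)}$-highest vector generates the simple $\tilde\s_i$-module of highest weight $\lambda^{(i)}$. This module contains $L_{\s_i}(\mu_i(\lambda))$, by Lemma \ref{osp} when $\tilde\s_i\ne\s_i$. Comparing it with $X_i$ gives the formula, and the last assertion follows too. Each factor is irreducible by Joseph's theorem \cite{Jo1}.
\end{proof}

\section{Verma modules and their finite-dimensional simple quotients}\label{S3}

\subsection{}\label{cartan}
Write $A[i]$ for the $\nu$-weight $i$ part of an algebra $A$. Order PBW monomials as $\fu_-,\fl,\fu_+$. Deleting the monomials that involve $\fu_\pm$ gives the usual surjective homomorphism $\pi:U[0]\to U(\fl)$. Since $\chi(\fu_\pm)=0$, the same rule defines a continuous graded homomorphism $\hat\pi:\hU[0]\to\hU(\fl)$, compatible with the powers of the maximal ideals. It satisfies
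\begin{equation}\label{kill}
\hat\pi\big(\hU[-i]\,\hU[i]\big)=0\qquad(i>0).
\end{equation}
We have $V\cap\fl=[f,\fl]$, and $\iota_\fl=\hat\pi\circ\iota|_\fl$ has the properties in Lemma \ref{darboux} for $\fl$. We use $\iota_\fl$ for all the constructions of \S\ref{S1} for $\fl$.

\begin{prop}\label{proj}
The map $\hat\pi$ induces a surjective homomorphism $\pi_W:W[0]\to W_\fl$ with kernel $\sum_{i>0}W[-i]W[i]$. For every ideal $I$ of $U$,
\begin{equation}\label{commute}
\pi_W(I_\dagger[0])=\pi(I[0])_\dagger .
\end{equation}
\end{prop}

\begin{proof}
Order a weight basis of $\g^e$ by increasing $\nu$-weight. A PBW monomial of weight zero in $B$ that has a letter of nonzero weight ends in a letter of positive weight. So it lies in $\sum_{i>0}B[-i]B[i]$, which $\hat\pi$ kills by \eqref{kill}. The remaining monomials of weight zero map bijectively to the PBW basis for $\fl$. This proves the first claim.

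Order the $y_i$ by increasing weight as well, and apply $\hat\pi$ to \eqref{expand} for $x\in\hU[0]$. A term containing a $y_i$ of negative weight begins with such a letter, so it is killed. If a term contains a $y_i$ of positive weight, its last $y$-letter has positive weight and can be moved past $\hat c_\bj(x)$, so this term is killed too. What remains is the expansion of $\hat\pi(x)$ for $\fl$. Hence $\pi_W\circ c_0=c_0\circ\pi$ on $U[0]$. Lemma \ref{ideals}(1), applied to $\g$ and to $\fl$, now gives \eqref{commute}.
\end{proof}

Choose homogeneous weight bases $v_j^\pm$ of $V\cap\fu_\pm$ with $\omega(v_i^+,v_j^-)=\delta_{ij}$, and let $\gamma_j$ be the weight of $v_j^+$. For $t\in\ft$, the element
\[
t+\sum_j\gamma_j(t)\,\iota(v_j^-)\iota(v_j^+)+\kappa(t)\hbar^2
\]
has degree $2$. It commutes with $\iota(V)$, because $\{t,\iota(v)\}=\iota([t,v])$. Let $\Theta_t$ be its image in $W$. Then $\ad\Theta_t$ is the derivative of the $T$-action on $W$, and by \eqref{kill}
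\begin{equation}\label{shift}
\pi_W(\Theta_t)=t+\kappa(t).
\end{equation}
In the minimal case, $\Theta_t$ is the generator of the same name in \cite{ZS}, and $\kappa$ is denoted there by $\bar\delta$.

Let $N$ be a finite-dimensional simple $W_\fl$-module. Let $W[>0]$ act on it by zero and $W[0]$ through $\pi_W$. Define the \emph{Verma module}
\[
M_e(N)=W\otimes_{W[\ge0]}N .
\]

\subsection{}\label{proofA}
\textbf{The proof of Theorem \ref{A}.}
(1) Regard $\nu$ as an element of $\ft$. By \eqref{shift}, $\Theta_\nu$ acts on $N$ by a scalar $c$. By Proposition \ref{proj} and the PBW basis, $M_e(N)$ is a direct sum of finite-dimensional $\Theta_\nu$-eigenspaces with eigenvalues in $c-\Z_+$, and the eigenspace for $c$ is $N$. Every proper submodule lies in the sum of the other eigenspaces. So there is a unique simple quotient $L_e(N)$, and its top eigenspace is $N$.

In a finite-dimensional simple $W$-module, take an eigenspace of $\Theta_\nu$ whose eigenvalue has maximal real part. It is killed by $W[>0]$, so it is a $W_\fl$-module. For a simple submodule $N$ of it, the given module is a quotient of $M_e(N)$.

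(2) The weight $\lambda$ exists by Lemmas \ref{fd} and \ref{duflo}. For $t\in\ft$ we have $t-\lambda(t)\in P(N)$, so $t$ acts on $N$ by $\lambda(t)$. Then \eqref{shift} gives the action of $\Theta_t$.

Every ideal $\mathcal J$ of $W$ is graded by $\ad\Theta_\nu$. The submodule $\mathcal JL_e(N)=\mathcal JN$ has component $\mathcal J[0]N$ in the top eigenspace. So $\mathcal J$ kills $L_e(N)$ if and only if $\pi_W(\mathcal J[0])$ kills $N$. Likewise, an ideal $I$ of $U$ kills $L(\lambda)$ if and only if $\pi(I[0])$ kills $L_\fl(\lambda)$. By Lemma \ref{ideals}(2) and \eqref{commute},
\begin{align*}
I\subset P(L_e(N))&\iff\pi_W(I_\dagger[0])N=0\iff\pi(I[0])_\dagger N=0\\
&\iff\pi(I[0])\subset P(N)=\Ann L_\fl(\lambda)\iff I\subset\Ann L(\lambda).
\end{align*}
Thus $P(L_e(N))=\Ann L(\lambda)$.

(3) Put $I=\Ann L(\lambda)$. By Proposition \ref{variety}, the stated condition means $\VA(I)=\overline\OO$. If it holds, then $I_\dagger$ has finite codimension and kills $L_e(N)$, by Lemma \ref{ideals}. So $L_e(N)$ is finite-dimensional. Conversely, let $L_e(N)$ be finite-dimensional. By Lemma \ref{fd}, the $G$-stable variety $\VA(I)$ contains $\OO$ and has dimension at most $\dim\OO$. Being irreducible, it equals $\overline\OO$. \qed

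\subsection{}\label{minW}
Now let $e=e_\theta$ be minimal and $\ft=\h^e$, with $\theta$ positive. Then $\fl=\h^e\oplus\mathfrak{sl}(2)$ if $\sfr$ is even, and $\fl=\h^e\oplus\osp(1|2)$ if $\sfr$ is odd. Let $C$ be the Casimir element of the simple summand, normalized by $(\theta,\theta)=2$. In the first case $W_\fl=S(\h^e)\otimes\C[C]$. In the second case $W_\fl=S(\h^e)\otimes\C[E]$, where $E$ is odd and $2E^2=C+\frac18$ \cite[Proposition A.1(1)]{ZS}. There $C+\frac18$ acts on $L_\fl(\lambda)$ by $a^2/2$, where $a=\lambda(h)+\frac12$.

In both cases, each central character belongs to exactly one simple $W_\fl$-module, up to parity switch. This module is one-dimensional, except that it has dimension $(1|1)$ when $\sfr$ is odd and $a\ne0$. Let $N_\lambda$ be the one with the central character of $L_\fl(\lambda)$, and write $s_\theta\cdot\lambda=s_\theta(\lambda+\rho)-\rho$.

\begin{corollary}\label{mincor}
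Let $e\in\s_1$ be minimal, with $\sfr$ of either parity. Up to parity switch, the finite-dimensional simple $W$-modules are the $L_e(N_\lambda)$ for which
\begin{itemize}
\item[(i)] $\lambda(h)\notin\Z_+$;
\item[(ii)] $\VA(\Ann L_{\s_1}(\mu_1(\lambda)))$ is the closure of the minimal nilpotent orbit of $\s_1$;
\item[(iii)] $\mu_i(\lambda)$ is dominant integral for all $i>1$.
\end{itemize}
Two such weights give the same module exactly when they are equal or related by $s_\theta\cdot{}$.
\end{corollary}

\begin{proof}
We have $N_\lambda=N_{\lambda'}$ exactly when $\lambda'\in\{\lambda,s_\theta\cdot\lambda\}$, and at least one of these weights satisfies (i). By Theorem \ref{A}, it suffices to show that (i) implies $P(N_\lambda)=\Ann L_\fl(\lambda)$.

We know that $P(N_\lambda)=\Ann L_\fl(\lambda')$ for some $\lambda'$, and central characters give $\lambda'\in\{\lambda,s_\theta\cdot\lambda\}$. Since $\chi\in\VA(P(N_\lambda))$, the module $L_\fl(\lambda')$ is infinite-dimensional, so $\lambda'$ satisfies (i). If $\lambda'\ne\lambda$, both modules are simple Verma modules, and $a\ne0$ in the odd case. The annihilators of such modules are generated by their intersection with the center, by \cite[8.4.3]{Di} for $\mathfrak{sl}(2)$ and by \cite{GL} for $\osp(1|2)$. So the two annihilators coincide.
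\end{proof}

\subsection{}\label{proofB}
\textbf{The proof of Theorem \ref{B}.}
Choose the sign of $a$ so that $a\notin\frac12+\Z_+$. Define $\lambda$ by $\lambda(h)=a-\frac12$ and $\lambda|_{\h^e}=\Lambda-\kappa$. Then $L_e(\Lambda,a)=L_e(N_\lambda)$ and condition (i) holds. It remains to work out (ii) and (iii).

By Proposition \ref{variety}, condition (iii) says that $e_{-\gamma}$ is locally nilpotent on $L(\lambda)$ for every simple root $\gamma$ of $\s_2$. Suppose $\gamma$ is also simple for a Borel subalgebra with even part $\fb_\ev$, for which the highest weight is $\lambda'$ and the Weyl vector is $\rho'$. Then the condition at $\gamma$ is $\langle\lambda'+\rho',\gamma^\vee\rangle\in\Z_{>0}$. Recall also that the odd reflection in an isotropic simple root $\eta$ adds $\eta$ to $\lambda+\rho$ if $(\lambda+\rho,\eta)=0$, and fixes $\lambda+\rho$ otherwise.

\smallskip
(1) Let $\g=\spo(2n|2m+1)$. Then
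\[
\rho=\sum_i(m-n-i+\tfrac12)\varepsilon_i+\sum_j(n-j+\tfrac12)\delta_j,\qquad
\kappa=\tfrac12\sum_{j<n}\delta_j-\tfrac12\sum_i\varepsilon_i .
\]
Hence $\lambda+\rho=\sum x_i\varepsilon_i+\sum a_j\delta_j$, where
\[
x_i=p_i+m-i-n+1,\qquad a_j=q_j+n-j\ \ (j<n),\qquad a_n=a .
\]
We may take $\fb^{(1)}=\fb$, so the shifted weight of $\mu_1(\lambda)$ is the vector $b$ of Lemma \ref{osp}. For $n=1$, condition (ii) says $b_1\notin\Z_{>0}$, which holds by our choice of sign. For $n\ge2$, the variety of $\Ann L_0[b]$ is the minimal orbit closure if and only if all $b_j\in\frac12+\Z$ and $b_1>\dots>b_{n-1}>|b_n|$ (see \cite{Jo2}, and also \cite[\S9]{Ma}). This means that all $a_j\in\Z$ and $a_1>\dots>a_{n-1}>|a_n|$, which is (b).

Assume (b) and $m\ge1$, and consider (iii). The roots $\varepsilon_i-\varepsilon_{i+1}$ are simple for $\fb$ and give $p_i-p_{i+1}\in\Z_+$. The root $\varepsilon_m$ becomes simple after the odd reflections in $\varepsilon_m-\delta_1,\dots,\varepsilon_m-\delta_n$. The coefficient $x$ of $\varepsilon_m$ starts at $p_m-n+1$. At step $j$ it increases by $1$ if $x=-a_j$, and otherwise it is unchanged. We need its final value to lie in $\frac12\Z_{>0}$. This forces $2p_m\in\Z$, and it is then automatic if $p_m>n-1$.

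Suppose $p_m\le n-1$. The step at which $x$ becomes positive requires $a_j\in\{0,\frac12\}$. By (b) and the choice of sign, the only possibility is $j=n$ and $a=0$. So $d=n-1-p_m$ is an integer, and $d,d-1,\dots,0$ all occur among the integers $a_1>\dots>a_n=0$. Equivalently, $d\le n-1$ and $a_{n-i}=i$ for $0\le i\le d$. Conversely, under these conditions the final value of $x$ is $1$. The conditions say that $p_m\in\Z_+$, $a=0$, and $q_j=0$ for $j>p_m$. Thus (iii) is equivalent to (a) and (c).

\smallskip
(2) Let $\g=G(3)$. As for $n=1$ above, condition (ii) is automatic. Rescale the form so that $(\alpha,\alpha)=2=-(\delta,\delta)$. We have $\langle\rho,\alpha^\vee\rangle=-1$, $\langle\rho,\beta^\vee\rangle=1$ and $\kappa=-(2\alpha+\beta)$. Therefore
\[
x:=\langle\lambda+\rho,\alpha^\vee\rangle=\langle\Lambda,\alpha^\vee\rangle,\qquad
\langle\lambda+\rho,\beta^\vee\rangle=\langle\Lambda,\beta^\vee\rangle+1 .
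\]
The condition at $\beta$ is $\langle\Lambda,\beta^\vee\rangle\in\Z_+$. The odd reflection in $\alpha-\delta$ makes $\alpha$ simple. It replaces $x$ by $x+2$ if $x+2a=0$, and fixes $x$ otherwise. So the condition at $\alpha$ is that $x\in\Z_{>0}$ or $x=-2a\in\{0,-1\}$. Since $a\ne\frac12$, the second alternative is $x=a=0$. \qed

\section{On the center and the category $\mathcal O$}\label{S4}

\subsection{}
A central element of $W$ gives a central element of $\hU$. To prove Theorem \ref{Cthm}, we show that this formal series is a polynomial. We begin with the commutative statement. Let $\widehat{\mathcal R}$ be the completion of $\mathcal R=\C[\g_\ev^*]$ at $\chi$, and put $\mathcal E=\bigwedge(\g_\od)$. Then $S(\g)=\mathcal R\otimes\mathcal E$ and $\hU/(\hbar)=\widehat{\mathcal R}\otimes\mathcal E$.

\begin{lemma}\label{alg}
Every homogeneous $\g_\ev$-invariant element $F\in\widehat{\mathcal R}\otimes\mathcal E$ lies in $\mathcal R\otimes\mathcal E$.
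\end{lemma}

\begin{proof}
Regard $F$ as a formal $\mathcal E$-valued function at $\chi$. Let $S=\chi+V_\ev^\perp\subset\g_\ev^*$ be the Slodowy slice. The algebra $\C[S]\cong S(\g^e_\ev)$ is positively graded and $\mathcal E$ is finite-dimensional, so $F|_S$ is a polynomial. Consider the morphisms
\[
\sigma:G\times S\to\g_\ev^*,\ \ (g,s)\mapsto gs,\qquad \Phi:G\times S\to\mathcal E,\ \ (g,s)\mapsto g\cdot F|_S(s).
\]
The morphism $\sigma$ is smooth, by transversality of $S$.

By invariance, the formal function $g^{-1}F(gs)$ at $(1,\chi)$ has zero derivative along $G$. So the Taylor series of $\Phi$ at $(1,\chi)$ is $F\circ\sigma$. The differential of $\Phi$ along the fibers of $\sigma$ is a section of a vector bundle on the smooth irreducible variety $G\times S$. Its Taylor series at $(1,\chi)$ vanishes, so it is zero. Thus $\Phi$ is locally constant on the fibers of $\sigma$.

All fibers of the adjoint quotient restricted to $S$ are irreducible \cite[Theorem 5.4]{P1}. For regular semisimple $\xi$, the variety $S\cap G\xi$ is such a fiber. The variety $\sigma^{-1}(\xi)$ is a principal bundle over it, whose group is the stabilizer of $\xi$, a torus. So $\sigma^{-1}(\xi)$ is connected, and $\Phi$ is constant on general fibers of $\sigma$. Hence $\Phi=F'\circ\sigma$ for a rational $\mathcal E$-valued function $F'$ on $\g_\ev^*$. By faithful flatness, $F'$ is regular on the open set $GS$.

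The set $GS$ is stable under $G$. It is also stable under dilations, because the Kazhdan action preserves $S$. An irreducible hypersurface in its complement would be defined by a semi-invariant polynomial without constant term. Such a polynomial is invariant, since the adjoint group has no nontrivial characters. It would then vanish at the nilpotent element $\chi\in GS$, which is impossible. So the complement has codimension at least two, and $F'$ is a polynomial. Finally $F'=F$, because pullback of formal functions along the smooth map $\sigma$ is injective.
\end{proof}

\begin{prop}\label{invariants}
Every homogeneous element of $\hU$ commuting with $\g_\ev$ lies in $U_\hbar$.
\end{prop}

\begin{proof}
Let $z$ be such an element, of degree $d$. By Lemma \ref{alg}, its class $\bar z$ modulo $\hbar$ lies in $S(\g)^{\g_\ev}$. It has $\ad h$-weight zero, so its Kazhdan degree is twice its polynomial degree.

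If $d<0$, this forces $\bar z=0$. Repeating the argument for $z/\hbar$, we see that $z$ is divisible by every power of $\hbar$, so $z=0$. If $d\ge0$, supersymmetrization lifts $\bar z$ to a $\g_\ev$-invariant $z_1\in U_\hbar$ of degree $d$. Then $(z-z_1)/\hbar$ is invariant of degree $d-1$, and we conclude by induction.
\end{proof}

\subsection{}\label{proofC}
\textbf{The proof of Theorem \ref{Cthm}.}
A homogeneous central element of $U_\hbar$ is central in $\hU$, so it belongs to $B$ and is central there. Conversely, a homogeneous central element of $B$ commutes with $\iota(\g^e)$ and with $\iota(V)$. So it is central in $\hU$, and it belongs to $U_\hbar$ by Proposition \ref{invariants}. Therefore
\[
Z(U_\hbar)=Z(B)
\]
as graded subalgebras of $\hU$.

Both $U_\hbar$ and $B$ are $\hbar$-torsion free, so setting $\hbar=1$ is injective on each of their graded components. In particular, homogeneous lifts of central elements of $U$ or $W$ are central. It follows that $Z(U)\to Z(W)$ is bijective. By Proposition \ref{ident}, this map is $z\mapsto z\cdot1_\chi$.

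Finally, let $\sfr$ be odd. An element of $U(\g,e)=W\otimes\Cl_1$ that supercommutes with the generator of $\Cl_1$ lies in $W$. Hence $Z(U(\g,e))=Z(W)$. \qed

\subsection{}\label{proofD}
\textbf{The proof of Theorem \ref{D}.}
(1) The modules $L_e(N)$ lie in $\mathcal O(e)$, by the PBW basis. In any object of $\mathcal O(e)$, the eigenspaces of $\Theta_\nu$ are finite-dimensional and the eigenvalues lie in finitely many sets $c-\Z_+$. As in \S\ref{proofA}, a nonzero object receives a nonzero map from some $M_e(N)$. So every simple object is some $L_e(N)$.

(2) For $M\in\mathcal O(e)$, consider the $\widetilde W$-module $\widetilde M=\Cl(V_\od)\otimes M$. By Lemma \ref{even}, it is finitely generated over the Noetherian algebra $W_0=U(\g_\ev,e)$. Grade it by the $\nu$-weights on the first factor and the $\Theta_\nu$-eigenvalues on the second. This grading is compatible with the $\nu$-grading of $W_0$. Its components are finite-dimensional, and its degrees lie in finitely many sets $c-\Z_+$.

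Hence every nonzero graded quotient of the $W_0$-module $\widetilde M$ contains a nonzero graded quotient of a Verma module for $W_0$. By the Noetherian property, $\widetilde M$ has a finite filtration by such quotients. Since $T$ is maximal, these Verma modules are those of Brundan--Goodwin--Kleshchev, which have finite length \cite[\S4]{BGK}. So $\widetilde M$ has finite length over $W_0$. A strict chain of submodules of $M$ gives a strict chain in $\widetilde M$, so $M$ has finite length.

(3) The decomposition follows from (2), since the center acts by scalars on each $L_e(N)$. By Theorem \ref{Cthm}, the characters involved are characters of $Z(U(\g))$. If $z\in Z(U(\g))$ acts on $L(\lambda)$ by $c$, then $z-c\in P(L_e(N))$ by Theorem \ref{A}(2). So $z$ acts on $L_e(N)$ by $c$. \qed

\end{document}
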